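\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Sq}{\operatorname{Sq}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title{Unirational quotients of abelian threefolds that are not stably rational}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a rationally connected quotient of an abelian threefold by a finite group need not be rational. More precisely, the Ueno--Campana threefold has an involution whose quotient has isolated singularities and is unirational, but is not stably rational. In particular, rationally connected varieties with a polarized endomorphism can be irrational already in dimension three. We give such examples with canonical singularities in dimension three and with terminal singularities in every higher dimension. Finally, we construct a smooth unirational fourfold that is not stably rational and has a primitive automorphism of positive entropy.
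\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Finite quotients of abelian varieties are a basic source of examples in birational geometry and in complex dynamics. Koll\'ar and Larsen gave a criterion, in terms of the tangent representations of the stabilizers, for such a quotient to be rationally connected~\cite{KL09}. Deciding whether it is rational is much harder, and the problem first arises in dimension three.

The best known case goes back to Ueno~\cite{Uen75}. Let $E=\cc/\zz[i]$ and let $\mu_4$ act diagonally on $E^3$. Campana proved that $E^3/\mu_4$ is rationally connected~\cite{Cam11}. Catanese, Oguiso, and Truong proved that it is unirational~\cite{COT14}, and Colliot-Th\'el\`ene proved that it is rational~\cite{CT15}. The analogous quotient by $\mu_6$ is rational by work of Oguiso and Truong~\cite{OT15}. So is the quotient of the Jacobian of the Klein quartic by its group of $336$ polarized automorphisms~\cite{MM24}. As far as we know, every three-dimensional rationally connected quotient for which the problem has been decided is rational. Our first theorem shows that this pattern fails, even for actions with isolated fixed points.

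\begin{theorem}\label{thm:threefold}
Let $E=\cc/\zz[i]$ and $\tau=(1+i)/2$. Let $G\cong\zz/4\times\zz/2$ be the group of automorphisms of $E^3$ generated by
\[
g(z_1,z_2,z_3)=(iz_1,iz_2,iz_3)
\qquad\text{and}\qquad
\sigma(z_1,z_2,z_3)=(-z_1+\tau,\,z_2+\tau,\,z_3).
\]
Set $X=E^3/G$. Then the following statements hold.
\begin{enumerate}
\item The threefold $X$ has isolated cyclic quotient singularities and $4K_X\sim 0$.
\item The threefold $X$ admits a unirational parametrization of degree two.
\item For a smooth projective model $\widetilde X$ of $X$, the group $H^3(\widetilde X,\zz)$ has nonzero torsion. In particular, $X$ is not stably rational.
\end{enumerate}
\end{theorem}

An endomorphism $f$ of a projective variety is \emph{polarized} if $f^*L\cong L^{\otimes q}$ for some ample line bundle $L$ and some integer $q>1$. Multiplication by an odd integer $m>1$ on $E^3$ induces a polarized endomorphism of the threefold in Theorem~\ref{thm:threefold}.

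Rationally connected varieties with a polarized endomorphism are expected to be very special. Fakhruddin asked whether the smooth ones are toric~\cite{Fak03}. Zhang proved that a rationally connected $\qq$-factorial terminal threefold with a polarized endomorphism is rational unless its anticanonical divisor is big~\cite[Theorem~1.2]{Zha10}. Koll\'ar and Xu obtained irrational terminal examples of large dimension from counterexamples to Noether's problem~\cite{KX09}. Finite quotients of toric varieties give irrational examples of dimension five. Indeed, Hoshi, Kang, and Yamasaki showed that the unramified Brauer group of a multiplicative invariant field can be nonzero in rank five, and that it vanishes in smaller rank~\cite{HKY23}. Our second theorem reaches dimension three, which is optimal since rationally connected surfaces are rational.

\begin{theorem}\label{thm:polarized}
In each of the following classes, there is a $\qq$-factorial projective variety that admits a polarized endomorphism, is unirational, and is not stably rational:
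\begin{enumerate}
\item threefolds with canonical singularities; and
\item $n$-folds with terminal singularities, for any given $n\geq 4$.
\end{enumerate}
In both cases, the variety can be chosen so that its anticanonical divisor is not big.
\end{theorem}

Thus, in Zhang's theorem one can neither weaken terminal to canonical nor increase the dimension. We do not decide the remaining case of terminal threefolds with big anticanonical divisor.

We now turn to automorphisms. An automorphism $\varphi$ of a projective variety $X$ is \emph{imprimitive} if there are a dominant rational map $p\colon X\dashrightarrow Z$ with $0<\dim Z<\dim X$ and a birational self-map $\psi$ of $Z$ such that $p\circ\varphi=\psi\circ p$. Otherwise, it is \emph{primitive}. Oguiso and Truong used quotients of abelian threefolds to construct smooth rational threefolds with primitive automorphisms of positive entropy~\cite{OT15}. Our last theorem shows that such an automorphism does not force a rationally connected manifold to be rational.

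\begin{theorem}\label{thm:primitive}
There is a smooth projective fourfold that is unirational, is not stably rational, and has a primitive automorphism of positive entropy. It is a resolution of a quotient of an abelian fourfold by $Q_8\times\zz/3$, where $Q_8$ is the quaternion group.
\end{theorem}

\subsection{Strategy of the proof}
In all three theorems, the obstruction to stable rationality is the invariant of Artin and Mumford~\cite{AM72}. We produce nonzero classes from the cohomology of a group acting on a cover. This is the method that Saltman and Bogomolov used for quotients of linear representations~\cite{Sal84,Bog88}.

For a quotient $A/G$ of an abelian variety, the relevant group is the crystallographic group $\pi$ acting on the universal cover of $A$. In general, a class in $H^2(\pi,\qq/\zz)$ ramifies over the fixed loci. This cannot happen when the fixed points are isolated, because the stabilizers then act freely on spheres and have trivial Schur multiplier. Hence, it is enough to find torsion in $H^3(\pi,\zz)$ (see Proposition~\ref{prop:criterion}).

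In Theorem~\ref{thm:threefold}, the subgroup $\langle g\rangle$ gives unirationality. The translations in the definition of $\sigma$ keep the fixed points isolated. The torsion class is detected on the product of a Klein bottle and a circle. In Theorem~\ref{thm:primitive}, the action is linear, and the class comes from an invariant bilinear form modulo $2$ with no invariant integral lift. The canonical threefold of Theorem~\ref{thm:polarized} is singular along curves. There, we use a conic bundle structure with disconnected discriminant, as Artin and Mumford did.

\section{Preliminaries}

We work over $\cc$. This section contains some facts on finite quotients (Subsection~\ref{subsec:quotients}) and the two criteria that we use to construct unramified classes (Subsection~\ref{subsec:obstructions}).

\subsection{Finite quotients}\label{subsec:quotients}
We begin with the singularities and the endomorphisms of a finite quotient.

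\begin{definition}
Let $h$ be an automorphism of finite order of a smooth variety, and let $y$ be a fixed point of $h$. Write the eigenvalues of $h$ on the tangent space at $y$ as $\exp(2\pi i\theta_k)$ with $0\leq\theta_k<1$. The \emph{age} of $h$ at $y$ is $\sum_k\theta_k$.
\end{definition}

The quotient of a smooth variety by a finite group is $\qq$-factorial. The following is the Reid--Tai criterion.

\begin{lemma}[cf.~{\cite[\S4]{Rei87}}]\label{lem:reid-tai}
Let a finite group $H$ act faithfully on a smooth variety $Y$. If every nontrivial element of $H$ has age at least $1$ at each of its fixed points, then $Y/H$ is canonical. If all these ages are greater than $1$, then $Y/H$ is terminal.
\end{lemma}

\begin{lemma}\label{lem:descent}
Let a finite group $H$ act faithfully on a normal projective variety $Y$. A polarized endomorphism $F$ of $Y$ that commutes with $H$ induces a polarized endomorphism $f$ of $Y/H$.
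\end{lemma}

\begin{proof}
Let $p\colon Y\to Y/H$ be the quotient morphism. Let $L$ be ample with $F^*L\cong L^{\otimes q}$, and let $M$ be the norm of $L$. Then $M$ is ample and $p^*M\cong\bigotimes_{h\in H}h^*L$. Since $F$ commutes with $H$, the line bundle $p^*(f^*M\otimes M^{\otimes -q})$ is trivial. Taking norms, we see that $M'=M^{\otimes|H|}$ satisfies $f^*M'\cong M'^{\otimes q}$.
\end{proof}

\subsection{Obstructions to stable rationality}\label{subsec:obstructions}
For a smooth projective variety, the torsion subgroup of $H^3(-,\zz)$ is a stable birational invariant~\cite{AM72}. The same holds for the unramified Brauer group of the function field, which consists of the classes with trivial residue at every divisorial valuation. Both groups vanish for stably rational varieties. We refer to~\cite{CTS21} for these facts and for residues of quaternion symbols.

\begin{definition}
Let $A=V/\Lambda$ be an abelian variety and let $G$ be a finite group of automorphisms of the variety $A$. The \emph{crystallographic group} of the action is the group $\pi$ of affine transformations of $V$ that lift an element of $G$. We say that $G$ \emph{has isolated fixed points} if every nontrivial element of $G$ fixes at most finitely many points.
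\end{definition}

\begin{proposition}\label{prop:criterion}
Let $A$ be an abelian variety of dimension $n\geq3$. Let $G$ be a finite group of automorphisms of $A$ with isolated fixed points, and let $\pi$ be its crystallographic group. Let $\widetilde X$ be a smooth projective model of $X=A/G$. If $H^3(\pi,\zz)$ has nonzero torsion, then so does $H^3(\widetilde X,\zz)$.
\end{proposition}

\begin{proof}
Let $V^\circ\subset V$ be the set of points with trivial stabilizer in $\pi$. Its complement is closed and discrete, so $V^\circ$ is $(2n-2)$-connected. The quotient $X^\circ=V^\circ/\pi$ is the complement of finitely many points $x_1,\dots,x_r$ of $X$. Since $2n-2\geq4$, we have $H^3(X^\circ,\zz)\cong H^3(\pi,\zz)$. Let $\beta\in H^3(X^\circ,\zz)$ be a nonzero torsion class. We can write $\beta=\delta\alpha$ with $\alpha\in H^2(X^\circ,\qq/\zz)$, where $\delta$ is the connecting homomorphism of the sequence $0\to\zz\to\qq\to\qq/\zz\to0$.

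Choose pairwise disjoint open neighborhoods $N_k$ of the points $x_k$, where $N_k$ is the quotient of a small ball in $V$ by a stabilizer $I_k$. The group $I_k$ acts freely on the sphere $S^{2n-1}$, and $N_k\setminus\{x_k\}$ is homotopy equivalent to $S^{2n-1}/I_k$. The Sylow subgroups of $I_k$ are therefore cyclic or generalized quaternion~\cite[Chapter~VI, \S9]{Bro82}. These groups have trivial Schur multiplier, and hence so does $I_k$. We conclude that
\begin{equation}\label{eq:link}
H^2(N_k\setminus\{x_k\},\qq/\zz)\cong H^2(I_k,\qq/\zz)=0.
\end{equation}

By birational invariance, we may assume that $\widetilde X\to X$ is a resolution which is an isomorphism over $X^\circ$. Then $\widetilde X$ is covered by $X^\circ$ and the preimage of $\bigcup_kN_k$. These two open sets meet in $\bigcup_k(N_k\setminus\{x_k\})$. By~\eqref{eq:link} and the Mayer--Vietoris sequence, $\alpha$ extends to a class $\widetilde\alpha\in H^2(\widetilde X,\qq/\zz)$. The class $\delta\widetilde\alpha\in H^3(\widetilde X,\zz)$ is torsion. It is nonzero because it restricts to $\beta$.
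\end{proof}

For the canonical threefold, we need the following algebraic counterpart of~\eqref{eq:link}.

\begin{lemma}\label{lem:symbol}
Let $S$ be a normal surface with at worst $A_1$-singularities. Let $f,h\in\cc(S)^*$ have even order along every prime divisor of $S$. Let $K$ be a field containing $\cc(S)$, and let $\nu$ be a discrete valuation of $K$ that is trivial on $\cc$ and has a center on $S$. Then the symbol $(f,h)\in\Br(K)$ has trivial residue at $\nu$.
\end{lemma}

\begin{proof}
Let $R$ be the local ring of $S$ at the center of $\nu$. If $R$ is regular, then each of $f$ and $h$ is a unit of $R$ times a square, so the residue is trivial.

Otherwise, the center is an $A_1$-point, and the class group of $R$ has order at most two. One of the divisors $\frac12\operatorname{div}(f)$, $\frac12\operatorname{div}(h)$, and $\frac12\operatorname{div}(fh)$ is then principal on $\operatorname{Spec}R$. Thus, one of $f$, $h$, and $fh$ is a unit of $R$ times a square. The residue field of $R$ is $\cc$, so this unit is a square in the completion $K_\nu$ by Hensel's lemma. Since $(f,f)=(f,-1)=0$, the symbol $(f,h)$ vanishes in $\Br(K_\nu)$ in all three cases.
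\end{proof}

\section{A quotient of the Ueno--Campana threefold}\label{sec:threefold}

In this section, we prove Theorem~\ref{thm:threefold}, and we keep the notation of its statement. The point $\tau\in E$ is nonzero and satisfies $2\tau=0$ and $i\tau=\tau$. Hence, $\sigma$ is an involution that commutes with $g$, and $G\cong\zz/4\times\zz/2$.

\begin{lemma}\label{lem:fixed}
The elements $\sigma$ and $g^2\sigma$ act freely on $E^3$. The group $G$ has isolated fixed points, and all stabilizers are cyclic.
\end{lemma}

\begin{proof}
The element $\sigma$ translates the second coordinate by $\tau$, and $g^2\sigma$ translates the first coordinate by $\tau$. So neither has a fixed point. The other nontrivial elements are $g$, $g^2$, $g^3$, $g\sigma$, and $g^3\sigma$. Their linear parts are diagonal, with entries
\begin{equation}\label{eq:linear-parts}
(i,i,i),\quad(-1,-1,-1),\quad(-i,-i,-i),\quad(-i,i,i),\quad\text{and}\quad(i,-i,-i),
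\end{equation}
respectively. None of these entries equals $1$, so the fixed sets are finite. A stabilizer contains no involution other than $g^2$, and so it is cyclic.
\end{proof}

\begin{proposition}\label{prop:threefold-torsion}
Let $\pi$ be the crystallographic group of the action of $G$ on $E^3$. Then $H^3(\pi,\zz)$ has an element of order two.
\end{proposition}

\begin{proof}
The group $\pi$ is generated by the translations in $\zz[i]^3$ and by the affine maps $\widetilde g$ and $\widetilde\sigma$ of $\cc^3$ given by the formulas for $g$ and $\sigma$. Consider the maps of the form
\begin{equation}\label{eq:form}
\gamma(z_1,z_2,z_3)=(\epsilon uz_1+m_1,\ uz_2+m_2,\ uz_3+m_3),
\end{equation}
where
\[
u\in\mu_4,\qquad \epsilon=\pm1,\qquad m_1,m_2\in\tau\zz[i],\qquad\text{and}\qquad m_1-m_2,\ m_3\in\zz[i].
\]
Let $\gamma'$ be another such map, with translation part $(m_1',m_2',m_3')$. The translation part of $\gamma\gamma'$ satisfies
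\begin{equation}\label{eq:composition}
\begin{aligned}
m_1''-m_2''&=(m_1-m_2)+u(m_1'-m_2')+(\epsilon-1)um_1',\\
m_3''&=m_3+um_3'.
\end{aligned}
\end{equation}
The term $(\epsilon-1)um_1'$ lies in $2\tau\zz[i]=(1+i)\zz[i]$. Thus, the maps~\eqref{eq:form} are closed under composition. They include the generators of $\pi$ and their inverses, because $1=(1-i)\tau$. So every element of $\pi$ has the form~\eqref{eq:form}.

We identify $\zz[i]/(1+i)$ with $\zz/2$. Since $u\equiv1$ modulo $1+i$, the equalities~\eqref{eq:composition} show that
\[
a(\gamma)=m_1-m_2\bmod(1+i)
\qquad\text{and}\qquad
b(\gamma)=m_3\bmod(1+i)
\]
are homomorphisms from $\pi$ to $\zz/2$. We regard them as classes in $H^1(\pi,\zz/2)$.

We claim that $\Sq^1(ab)\neq0$ in $H^3(\pi,\zz/2)$. Let $t_1$ and $t_3$ be the translations by $(1,0,0)$ and $(0,0,1)$. We have $\widetilde\sigma t_1\widetilde\sigma^{-1}=t_1^{-1}$, and $t_3$ commutes with $t_1$ and $\widetilde\sigma$. Let $K$ be the Klein bottle. We obtain a homomorphism
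\[
\pi_1(K\times S^1)=\langle x,y\mid yxy^{-1}=x^{-1}\rangle\times\langle z\rangle\longrightarrow\pi
\]
that sends $x$, $y$, and $z$ to $t_1$, $\widetilde\sigma$, and $t_3$, respectively. On these three generators, $a$ takes the values $(1,0,0)$ and $b$ takes the values $(0,0,1)$. Hence, the pull-back of $a$ to $K\times S^1$ comes from a class $a_0\in H^1(K,\zz/2)$. The pull-back of $b$ comes from the generator $b_0$ of $H^1(S^1,\zz/2)$.

The element $x$ has order two in $H_1(K,\zz)$ and $a_0(x)=1$. So $a_0$ does not lift to a homomorphism to $\zz/4$. In other words, we have $\Sq^1a_0\neq0$. Since $\Sq^1b_0=0$, the K\"unneth formula gives
\[
\Sq^1(a_0\times b_0)=(\Sq^1a_0)\times b_0\neq0.
\]
This proves the claim. The operation $\Sq^1$ is the reduction modulo $2$ of the Bockstein homomorphism $H^2(\pi,\zz/2)\to H^3(\pi,\zz)$. Therefore, the Bockstein of $ab$ has order two.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threefold}]
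By Lemma~\ref{lem:fixed}, the singularities of $X$ are isolated cyclic quotient singularities, and $E^3\to X$ is \'etale in codimension one. The form $(dz_1\wedge dz_2\wedge dz_3)^{\otimes4}$ is $G$-invariant, so $4K_X\sim0$. This proves (1). The morphism $E^3/\langle g\rangle\to X$ has degree two, and its source is rational by~\cite{COT14,CT15}. This proves (2). Statement (3) follows from Proposition~\ref{prop:criterion} and Proposition~\ref{prop:threefold-torsion}.
\end{proof}

\section{Polarized endomorphisms}

The threefold of Section~\ref{sec:threefold} is not canonical, since $g$ has age $\frac34$. In this section, we construct a canonical example and then prove Theorem~\ref{thm:polarized}.

\begin{notation}\label{not:conic}
Fix $\lambda\in\cc\setminus\{0,1\}$. Let $C$ be the smooth projective model of the curve
\[
y^2=(x^2-1)(x^2-\lambda).
\]
We regard $C$ as an elliptic curve with origin $(1,0)$. Then $(x,y)\mapsto(x,-y)$ is multiplication by $-1$. The involution $(x,y)\mapsto(-x,-y)$ has no fixed points, so it is the translation by a point $\eta$ of order two. Consider the commuting involutions
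\begin{align*}
r(z_1,z_2,w)&=(z_1,\,-z_2,\,-w),\\
s(z_1,z_2,w)&=(-z_1,\,z_2+\eta,\,w),\\
t(z_1,z_2,w)&=(z_1+\eta,\,z_2,\,w^{-1})
\end{align*}
of $Y=C\times C\times\pp^1$. They generate a group $H\cong(\zz/2)^3$, which also acts faithfully on $C\times C$. We set
\[
X'=Y/H\qquad\text{and}\qquad S=(C\times C)/H.
\]
We write $(x_1,y_1)$ and $(x_2,y_2)$ for the coordinates on the two copies of $C$. The following functions are $H$-invariant, so they belong to $\cc(S)$:
\[
f=x_1^2,\qquad h=x_2^2-1,\qquad\text{and}\qquad d=(x_2y_2)^2=x_2^2(x_2^2-1)(x_2^2-\lambda).
\]
\end{notation}

\begin{lemma}\label{lem:conic-geometry}
In Notation~\ref{not:conic}, the following statements hold.
\begin{enumerate}
\item The threefold $X'$ is canonical, and $Y\to X'$ is \'etale in codimension one.
\item The surface $S$ has only $A_1$-singularities. The branch divisor of $C\times C\to S$ is the disjoint union of the curves $\Delta_1=\{x_2^2=1\}$ and $\Delta_\lambda=\{x_2^2=\lambda\}$. Both curves are isomorphic to $C/\langle\eta\rangle$, and the ramification index along them is two.
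\item The threefold $X'$ is unirational.
\item The field $\cc(X')$ is the function field of a conic over $\cc(S)$ with Brauer class $(f,d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each of $s$, $t$, $st$, and $rt$ translates $z_1$ or $z_2$ by $\eta$. So these four elements act freely on $C\times C$ and on $Y$. The other nontrivial elements are $r$, $rs$, and $rst$. The product of two distinct elements among these three acts freely, so all stabilizers have order at most two.

The involutions $rs$ and $rst$ have finitely many fixed points, both on $C\times C$ and on $Y$. Their age on $Y$ is $\frac32$. The involution $r$ fixes curves on $Y$ and has age $1$. Thus, (1) follows from Lemma~\ref{lem:reid-tai}. On $C\times C$, the involution $r$ fixes the four curves $C\times\{z_2\}$ with $2z_2=0$. They are exchanged in pairs by $s$, and each is preserved by $\langle r,t\rangle$. This proves (2).

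The functions $x_1$, $x_2y_1$, and $x_2y_2w$ are invariant under $\langle r,s\rangle$. Adjoining $y_1$ and then $y_2$ to the field that they generate gives $\cc(Y)$, and each step has degree at most two. Hence, these three functions generate $\cc(Y)^{\langle r,s\rangle}$. So $Y/\langle r,s\rangle$ is rational, which proves (3).

Finally, the functions
\[
P=\frac{w+w^{-1}}{x_2y_2}\qquad\text{and}\qquad Q=\frac{w-w^{-1}}{x_1x_2y_2}
\]
are $H$-invariant and satisfy $P^2-fQ^2=4/d$. Together with $\cc(C\times C)$, they generate $\cc(Y)$. So $\cc(Y)$ has degree at most $8$ over $\cc(S)(P,Q)$. It follows that $\cc(X')=\cc(S)(P,Q)$, which proves (4).
\end{proof}

\begin{proposition}\label{prop:conic-brauer}
The unramified Brauer group of $\cc(X')$ is nonzero.
\end{proposition}

\begin{proof}
The functions $f$, $h$, and $d$ have even order along every prime divisor of $C\times C$. By Lemma~\ref{lem:conic-geometry}.(2), they have even order along every prime divisor of $S$ other than $\Delta_1$ and $\Delta_\lambda$. The orders of $(f,h,d)$ are $(0,1,1)$ along $\Delta_1$ and $(0,0,1)$ along $\Delta_\lambda$.

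Set $\alpha=(f,h)$ and $\kappa=(f,d)$ in $\Br(\cc(S))$. The translation by $\eta$ sends $x_1$ to $-x_1$. Hence, $f$ is not a square in the function field of $\Delta_1$ or of $\Delta_\lambda$. Therefore, $\kappa$ has nontrivial residue along both curves, while $\alpha$ has nontrivial residue along $\Delta_1$ and trivial residue along $\Delta_\lambda$. In particular, we have $\alpha\notin\{0,\kappa\}$. By a theorem of Witt, the Brauer classes that vanish in the function field of a conic are the multiples of the class of the conic (see~\cite[Chapter~7]{CTS21}). By Lemma~\ref{lem:conic-geometry}.(4), the image $\alpha'$ of $\alpha$ in $\Br(\cc(X'))$ is nonzero.

Let $\nu$ be a divisorial valuation of $\cc(X')$. It has a center on the projective surface $S$. If this center does not lie on $\Delta_1$, we apply Lemma~\ref{lem:symbol} to the symbol $(f,h)$ on $S\setminus\Delta_1$. Otherwise, the center does not lie on $\Delta_\lambda$. In that case, we apply Lemma~\ref{lem:symbol} on $S\setminus\Delta_\lambda$ to the symbol $(f,dh)=\alpha+\kappa$, whose image in $\Br(\cc(X'))$ is again $\alpha'$. In both cases, $\alpha'$ has trivial residue at $\nu$.
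\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polarized}]
Fix an odd integer $m>1$. Multiplication by $m$ on an abelian variety pulls back a symmetric line bundle to its $m^2$-th power. It also fixes the points of order two.

For (1), we take the threefold $X'$. It is canonical and unirational by Lemma~\ref{lem:conic-geometry}, and it is not stably rational by Proposition~\ref{prop:conic-brauer}. The endomorphism
\[
(z_1,z_2,w)\longmapsto(mz_1,\,mz_2,\,w^{m^2})
\]
of $Y$ is polarized and commutes with $H$. By Lemma~\ref{lem:descent}, it induces a polarized endomorphism of $X'$.

For (2), let $G$ and $X$ be as in Theorem~\ref{thm:threefold}. Let $G$ act on $\pp^1$ by $g(w)=-w$ and $\sigma(w)=w$. We set $W=(E^3\times\pp^1)/G$. By Lemma~\ref{lem:fixed}, the only nontrivial elements with fixed points are $g$, $g^2$, $g^3$, $g\sigma$, and $g^3\sigma$. By~\eqref{eq:linear-parts}, their ages on $E^3\times\pp^1$ are
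\[
\tfrac54,\qquad\tfrac32,\qquad\tfrac{11}4,\qquad\tfrac74,\qquad\text{and}\qquad\tfrac94,
\]
respectively. So $W$ is terminal by Lemma~\ref{lem:reid-tai}.

By Kummer theory, there is a function $\phi\in\cc(E^3)^*$ with $g^*\phi=-\phi$ and $\sigma^*\phi=\phi$. Then $\cc(W)=\cc(X)(\phi w)$. Thus, $W\times\pp^{n-4}$ is birational to $X\times\pp^{n-3}$. By Theorem~\ref{thm:threefold}, it is unirational and not stably rational. Consider multiplication by $m$ on $E^3$, together with the $m^2$-th power maps on $\pp^1$ and on $\pp^{n-4}$. This is a polarized endomorphism of $E^3\times\pp^1\times\pp^{n-4}$ that commutes with $G$. By Lemma~\ref{lem:descent}, it induces a polarized endomorphism of $W\times\pp^{n-4}$.

In both cases, the quotient morphism is \'etale in codimension one, and its source has an elliptic curve as a factor. Hence, the anticanonical divisor of the quotient is not big.
\end{proof}

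\section{A fourfold with a primitive automorphism}

In this section, we prove Theorem~\ref{thm:primitive}. We use a group whose tangent representation is the sum of two copies of an irreducible representation. This leaves room for an automorphism that mixes the two copies.

\begin{notation}\label{not:fourfold}
Let $\hh$ be the algebra of real quaternions, with basis $1,i,j,k$ and inner product $\langle x,y\rangle=\operatorname{Re}(\bar xy)$. Set $\omega=(-1+i+j+k)/2$, which is a cube root of unity. We make $\hh$ a complex vector space by letting $\rr[\omega]\cong\cc$ act by right multiplication.

Let $\oo=\zz+\zz i+\zz j+\zz\omega$ be the Hurwitz order, and let $\oo^\vee$ be its dual lattice. The lattice $\oo$ contains the self-dual lattice $\zz+\zz i+\zz j+\zz k$, and $\langle\oo,\oo\rangle\subset\frac12\zz$. Hence, we have
\begin{equation}\label{eq:inclusions}
2\oo\subset\oo^\vee\subset\oo.
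\end{equation}
Left and right multiplication by a unit of $\oo$ are isometries that preserve $\oo$, so they also preserve $\oo^\vee$. We set
\[
V=\hh\oplus\hh,\qquad\Lambda=\oo\oplus\oo^\vee,\qquad\text{and}\qquad A=V/\Lambda.
\]
The lattice $\Lambda$ is a free $\zz[\omega]$-module of rank four, so $A\cong(\cc/\zz[\omega])^4$. Let $Q_8=\{\pm1,\pm i,\pm j,\pm k\}$. The group $\Gamma=Q_8\times\langle\omega\rangle$ acts $\cc$-linearly on $V$, preserving $\Lambda$, by
\[
(q,\zeta)\cdot(x,y)=(qx\zeta,\,qy\zeta).
\]
Let $\widetilde Z$ be the functorial resolution of $Z=A/\Gamma$. Automorphisms of $Z$ lift to $\widetilde Z$ (see~\cite[\S3.4]{Kol07}).
\end{notation}

\begin{proposition}\label{prop:fourfold-torsion}
The fourfold $\widetilde Z$ is unirational, and $H^3(\widetilde Z,\zz)$ has nonzero torsion.
\end{proposition}

\begin{proof}
The group $\Gamma$ contains the group $\mu_6$ of scalars. Catanese, Oguiso, and Verra proved that $(\cc/\zz[\omega])^4/\mu_6$ is unirational~\cite{COV15}. Hence, $\widetilde Z$ is unirational.

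If $qx\zeta=x$ for some $x\neq0$, then $q$ is conjugate to $\zeta^{-1}$ in $\hh$. Since $q^4=\zeta^3=1$, this forces $q=\zeta=1$. Thus, no nontrivial element of $\Gamma$ has eigenvalue $1$, and $\Gamma$ has isolated fixed points. By Proposition~\ref{prop:criterion}, it remains to find torsion in $H^3(\pi,\zz)$, where $\pi=\Lambda\rtimes\Gamma$.

Consider the bilinear map
\[
B\colon\oo\times\oo^\vee\longrightarrow\zz/2,\qquad B(x,y)=\langle(1+i)x,y\rangle\bmod2.
\]
It is $\Gamma$-invariant, because $q^{-1}(1+i)q=1\pm i$ is congruent to $1+i$ modulo $2\oo$ for every $q\in Q_8$. We write the elements of $\pi$ as triples $(x,y,\gamma)$. The projections to $x$ and to $y$ are crossed homomorphisms. Their cup product with respect to $B$ is the cocycle
\[
c\bigl((x,y,\gamma),(x',y',\gamma')\bigr)=B(x,\gamma y').
\]
We claim that the Bockstein of $[c]\in H^2(\pi,\zz/2)$ is nonzero in $H^3(\pi,\zz)$.

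Suppose that it vanishes. Then $[c]$ is the reduction of a class in $H^2(\pi,\zz)$. The restriction of this class to $\Lambda$ is a $\Gamma$-invariant alternating form $\Psi\colon\Lambda\times\Lambda\to\zz$ with
\[
\Psi\bigl((x,y),(x',y')\bigr)\equiv B(x,y')-B(x',y)\pmod2.
\]
The pairing between $\oo$ and $\oo^\vee$ is perfect and $\Gamma$-invariant. So there is a $\Gamma$-equivariant homomorphism $T\colon\oo\to\oo$ such that $\Psi((x,0),(0,y))=\langle Tx,y\rangle$, and it satisfies
\[
Tx\equiv(1+i)x\pmod{2\oo}.
\]
Since $T$ commutes with left multiplication by $Q_8$, we have $Tx=xe$, where $e=T(1)\equiv1+i$ modulo $2\oo$. Since $T$ commutes with right multiplication by $\omega$, we have $e\omega=\omega e$. Therefore, the element
\[
(1+i)\omega-\omega(1+i)=k-j
\]
lies in $2\oo$. This is impossible, because $|k-j|^2=2$, while $|x|^2$ is divisible by $4$ for every $x\in2\oo$. This proves the claim.
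\end{proof}

By~\eqref{eq:inclusions}, the linear map
\[
\varphi(x,y)=(x+y,\,2x+3y)
\]
and its inverse $(x,y)\mapsto(3x-y,\,y-2x)$ preserve $\Lambda$. The map $\varphi$ commutes with $\Gamma$, so it induces an automorphism $\widetilde\varphi$ of $\widetilde Z$.

\begin{proposition}\label{prop:fourfold-dynamics}
The automorphism $\widetilde\varphi$ has positive entropy and is primitive.
\end{proposition}

\begin{proof}
We have $V=V_+\oplus V_-$, where
\[
V_\pm=\{(x,(1\pm\sqrt3)x)\mid x\in\hh\}
\]
is the eigenspace of $\varphi$ with eigenvalue $2\pm\sqrt3$. Each $V_\pm$ is a faithful two-dimensional complex representation of $Q_8$, and so it is irreducible.

Consider the Hermitian form $v\mapsto|v_+|^2$ on $V$, where $v_+$ is the component of $v$ in $V_+$. It defines a class in $H^2(A,\rr)^\Gamma=H^2(Z,\rr)$ which is an eigenvector of $\varphi^*$ with eigenvalue $(2+\sqrt3)^2>1$. The pull-back $H^2(Z,\rr)\to H^2(\widetilde Z,\rr)$ is injective, as one sees by restricting to the smooth locus of $Z$. By Yomdin's theorem~\cite{Yom87}, the entropy of $\widetilde\varphi$ is at least the logarithm of its spectral radius on cohomology. So the entropy is positive.

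Now, suppose that $\widetilde\varphi$ is imprimitive. We obtain a $\Gamma$-invariant dominant rational map $p\colon A\dashrightarrow Z'$ with $0<\dim Z'<4$, and a birational self-map $\psi$ of $Z'$ with $p\circ\varphi=\psi\circ p$. Set $\ell=4-\dim Z'$. We identify all tangent spaces of $A$ with $V$. The kernel of the differential of $p$ then defines a rational map
\[
\rho\colon A\dashrightarrow\operatorname{Gr}(\ell,V)
\]
which is equivariant for $\varphi$ and for $\Gamma$.

Let $L$ be the line bundle on $A$ that extends the pull-back under $\rho$ of the Pl\"ucker bundle. It has a nonzero section, so its first Chern class is a positive semi-definite Hermitian form $\theta$ on $V$. By equivariance, we have $\varphi^*L\cong L$. Hence, for $v\in V_\pm$ we get
\[
\theta(v,v)=\theta(\varphi v,\varphi v)=(2\pm\sqrt3)^2\,\theta(v,v).
\]
So $\theta(v,v)=0$. As $\theta$ is semi-definite, both $V_+$ and $V_-$ lie in its kernel, and $\theta=0$. The nonzero sections of $L$ then have no zeros, so $\rho$ is constant. Let $U\subset V$ be its value. The subspace $U$ is nonzero, proper, and invariant under $\varphi$ and $\Gamma$. Hence, $U=V_+$ or $U=V_-$.

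Let $F$ be the closure of a component of a general fiber of $p$. Near a general point, $F$ coincides with a translate of the image of $U$ in $A$. By analytic continuation, $F$ contains this whole translate. Thus, the Zariski closure of the image of $U$ is an abelian subvariety of dimension $\ell$, and its tangent space is $U$. In particular, $U$ contains a nonzero vector of $\Lambda$. This is a contradiction, because $\varphi$ preserves $\Lambda$ and acts on $U$ by an irrational real scalar.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:primitive}]
By Proposition~\ref{prop:fourfold-torsion}, the smooth projective fourfold $\widetilde Z$ is unirational and not stably rational. By Proposition~\ref{prop:fourfold-dynamics}, its automorphism $\widetilde\varphi$ is primitive and has positive entropy.
\end{proof}

\end{document}
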